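\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{example}{Example}

\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Span}{\operatorname{span}}

\begin{document}
\begin{center}
{\bf\large The Picard number of an indecomposable toric Fano variety}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent Let $X$ be a complex toric Fano variety of dimension $n>0$, that is,
a normal projective toric variety such that $-K_X$ is $\Q$-Cartier and ample.
We write $\rho_X$ for its Picard number and
$$\iota_X:=\min\{-K_X\cdot C\,|\,C\text{ rational curve in }X\}$$
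for its \emph{pseudo-index}, which is an integer if $X$ is Gorenstein.
C.\ Casagrande \cite{cas} proved that a $\Q$-factorial Gorenstein $X$ satisfies
$$\rho_X\leq 2n\qquad\text{and}\qquad\rho_X(\iota_X-1)\leq n,$$
and that the second inequality, known as the generalized Mukai inequality, is
an equality only for $(\pr{\iota_X-1})^{\rho_X}$.

We call $X$ \emph{indecomposable} if it is not a product of two toric varieties
of positive dimension. Our aim is to show that for such $X$ the coefficient
$\iota_X-1$ is not the right one, and to find the optimal bound in the
$\Q$-factorial case.

The extremal varieties come from trees. Fix an integer $\iota\geq 2$.
A \emph{marked tree} $T$ of order $\iota$ consists of a finite tree with
oriented edges (arrows), together with
\begin{itemize}
\item pairwise disjoint sets $B_k$ (the \emph{blocks}), one for each node $k$,
where $|B_k|$ is $\iota$ plus the number of arrows leaving $k$;
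\item an element $z_{kl}\in B_l$ for each arrow $k\to l$.
\end{itemize}
Let $N_T$ be the abelian group generated by the union of the blocks, with one
relation
\begin{equation}\label{tree}
\sum_{x\in B_k}x=\sum_{k\to l}z_{kl}
\end{equation}
for each node $k$. The generators are the primitive ray generators of a smooth
toric Fano variety $X_T$ of pseudo-index $\iota$ (Lemma \ref{trees}). One node
gives $\pr{\iota-1}$, and two nodes give the blow-up of $\pr{2\iota-1}$ along a
linear $\pr{\iota-2}$.

\begin{thm}\label{main}
Let $X$ be an indecomposable toric Fano variety of dimension $n$, and let
$\iota$ be an integer with $2\leq\iota\leq\iota_X$. Then:
\begin{enumerate}[(i)]
\item if $X$ is $\Q$-factorial, then
$$\rho_X\,\iota\leq n+1,$$
and equality holds if and only if $X\cong X_T$ for a marked tree $T$ of order
$\iota$;
\item if $X$ is $\Q$-factorial and its fan is not combinatorially equivalent to
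that of a product of projective spaces, then $(\rho_X+1)\,\iota\leq n+2$;
\item without assuming $\Q$-factoriality, $\rho_X(\iota-\frac34)\leq n$ unless
$X\cong\pr{\iota-1}$.
\end{enumerate}
\end{thm}

We do not assume that $X$ is Gorenstein. Part (i) is optimal for every value of
the invariants: whenever $\iota\geq2$, $\rho\geq2$ and $n\geq\rho\iota-1$, there
is a smooth indecomposable toric Fano $n$-fold of Picard number $\rho$ and
pseudo-index $\iota$. For instance, in pseudo-index two the largest Picard
number is $\lfloor\frac{n+1}{2}\rfloor$ rather than $n$. Part (ii) is sharp for
every $\iota$. Examples are given below. The condition $\iota\geq2$ is
necessary, as the del Pezzo surface of degree six shows; for smooth
indecomposable $X$ with $n\geq3$ and no condition on $\iota_X$, the bound
$\rho_X\leq\frac43n+1$ was conjectured in \cite{AN}.

For arbitrary $X$ one obtains a splitting theorem.

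\begin{cor}\label{split}
Let $X$ be a toric Fano variety of dimension $n$, let $\iota$ be an integer with
$2\leq\iota\leq\iota_X$, and set $\delta:=n-\rho_X(\iota-1)$.
\begin{enumerate}[(i)]
\item If $X$ is $\Q$-factorial, then
$X\cong X_{T_1}\times\cdots\times X_{T_t}\times Y$, where the $T_i$ are marked
trees of order $\iota$, $t\geq\rho_X-\delta$, and $\rho_Y\iota\leq\dim Y$. At
least $\rho_X-2\delta$ of the factors are isomorphic to $\pr{\iota-1}$.
\item In general, $X\cong(\pr{\iota-1})^p\times Y$ with $\rho_Y\leq4\delta$.
\end{enumerate}
\end{cor}

Here $Y$ may be a point. The statement that $\delta\geq0$, with equality only
for a power of $\pr{\iota-1}$, is the second part of Casagrande's theorem. Her
bound $\rho_X\leq2n$ also follows from our results (Remark \ref{doubling}).

Both inequalities of \cite{cas} have since been extended to larger classes of
varieties. Z.\ He and B.\ Nill \cite{HN} proved $\rho_X\leq2n$ for all
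Gorenstein toric Fano varieties. The generalized Mukai inequality, conjectured
in \cite{BCDD}, was proved by K.\ Fujita for toric log Fano pairs
\cite{fujita}, and for all Fano manifolds in the recent preprint \cite{OAI}.
The sharper results known to us concern small $\delta$ or large index. Fano
manifolds with $\delta=1$ are classified by D.\ Li \cite{li}, following
\cite{fujita2}. Fano manifolds of index $\frac{n+1}{2}$ are classified in
\cite{wis}, and the toric ones of index greater than $\frac{n+3}{3}$ in
\cite{LN}. The $X_T$ are generalized Bott manifolds; see \cite{suyama} for the
Fano condition in that class.

We expect $\rho_X\iota\leq n+1$ to hold for every indecomposable toric Fano
variety, but we have not been able to prove this. Part (iii) is the best we
obtain without $\Q$-factoriality, and we do not claim that it is sharp. The
list of extremal varieties would have to grow: the toric hypersurface
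$\{x_0y_0=x_1y_1\}\subset\pr{\iota}\times\pr{\iota}$ is not $\Q$-factorial, and
has $\rho_X=2$, $\iota_X=\iota$ and $n=2\iota-1$. We also do not know whether
the inequality holds for every Fano manifold of pseudo-index at least two which
is not a product.

\bigskip

We now translate the problem into the language of polytopes; see \cite{CLS} for
the toric dictionary. Let $N$ and $M$ be dual lattices of rank $n$, and let
$Q\subset M_\Q$ be a polytope of dimension $n$ with the origin in its interior.
Let $V\subset N$ be the set of primitive inner normals of its facets. For
$x\in V$, the corresponding facet is the zero set in $Q$ of a function
$$h_x(u)=\langle x,u\rangle+w_x,\qquad w_x>0.$$
For a vertex $u$, set $V_u:=\{x\in V\,|\,h_x(u)=0\}$. The \emph{edge
directions} at $u$ are the primitive vectors of $M$ which point from $u$ along
an edge. If the edge with direction $m$ ends at $u+\ell m$, its \emph{length}
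is $\ell$.

Let $X_Q$ be the toric variety of the normal fan of $Q$, and $\rho(Q)$ its
Picard number. The functions on $N_\Q$ which are linear on each cone of the fan
form a vector space of dimension $n+\rho(Q)$. The variety $X_Q$ is
$\Q$-factorial if and only if $Q$ is simple, and in that case $\rho(Q)=|V|-n$.

From now on $\iota\geq2$ is a fixed integer. We say that $Q$ is
\emph{admissible} if $w_x\leq1$ for all $x\in V$ and every edge has length at
least $\iota$. If $X$ is a toric Fano variety, its anticanonical polytope has
$w_x=1$ for all $x$, and the lengths of its edges are the anticanonical degrees
of the invariant curves. These curves are rational, and every curve is
numerically equivalent to a sum of invariant ones, so the polytope is
admissible if and only if $\iota\leq\iota_X$. Allowing $w_x<1$ is needed for an
induction. It amounts to working with the klt toric log Fano pair
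$(X_Q,\sum(1-w_x)D_x)$.

The \emph{components} of a finite set of nonzero vectors are the parts of its
finest partition into subsets whose spans form a direct sum. We say that $Q$ is
\emph{irreducible} if $V$ has only one component. In general, let
$V_1,\dotsc,V_r$ be the components of $V$, and let $L_a\subset M_\Q$ be the
annihilator of $V\smallsetminus V_a$. Then
$$Q=Q_1\times\cdots\times Q_r,\qquad Q_a:=Q\cap L_a.$$
We call the $Q_a$, with the lattices $M\cap L_a$, the \emph{factors} of $Q$.
They are irreducible, and $\rho(Q)=\sum\rho(Q_a)$. If $Q$ is admissible, so are
its factors, because each $x\in V_a$ restricts on $M\cap L_a$ to a positive
integral multiple of a primitive normal of $Q_a$. The lattice $M$ need not be
the direct sum of the $M\cap L_a$.

For a marked tree $T$, let $Q_T$ be defined by $\langle x,\cdot\rangle\geq-1$
for all generators $x$ of $N_T$. A \emph{tree polytope} is a polytope which,
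together with its lattice and origin, is isomorphic to $Q_T$ for some $T$ of
order $\iota$.

\begin{lemma}\label{trees}
Let $T$ be a marked tree of order $\iota$ with $\rho$ nodes. Then $N_T$ is a
lattice of rank $\iota\rho-1$, and $Q_T$ is irreducible and combinatorially a
product of simplices. It is the anticanonical polytope of a smooth Fano variety
$X_T$ of Picard number $\rho$ and pseudo-index $\iota$.
\end{lemma}
\begin{proof}
There are $\iota\rho+\rho-1$ generators. Pick one in each block. Since there
are no oriented cycles, the relations \eqref{tree} can be solved for these
$\rho$ elements one after the other, starting from the sinks. So the remaining
generators are a basis of $N_T$.

The functions $h_x$ identify $Q_T$ with the set of nonnegative solutions of
$$\sum_{x\in B_k}h_x=\iota+\sum_{k\to l}h_{z_{kl}}\qquad\text{for all }k.$$
The right-hand sides are positive, so at each point of $Q_T$ every block has a
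nonzero coordinate. Each choice of one element per block gives exactly one
point at which the other coordinates vanish, and these points are the vertices.
Hence $Q_T$ is combinatorially a product of simplices and $X_T$ is smooth and
Fano. An edge changes the choice in one block, say from $x$ to $x'\in B_k$. Its
length is the value of $h_{x'}$ at its end. This is at least $\iota$, and
equals $\iota$ if $k$ is a sink.

Suppose that $V=V'\sqcup V''$, with $V'$ and $V''$ nonempty and spanning
complementary subspaces. A block is a minimal set of facets with empty
intersection, so it lies in $V'$ or in $V''$. We may assume that some arrow
$k\to l$ has $B_k\subset V'$ and $B_l\subset V''$. Projecting \eqref{tree} to
$\Span V''$ shows that a nonempty sum of elements $z_{kl'}$ vanishes. But these
elements lie in distinct blocks, so they are part of a basis, a contradiction.
\end{proof}

\begin{example}
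Let $\rho\geq2$, and add any number of new elements to a block which is not a
sink, keeping the form of the relations \eqref{tree}. The same proof applies,
and gives smooth indecomposable toric Fano varieties of Picard number $\rho$
and pseudo-index $\iota$ in every dimension $n\geq\rho\iota-1$.

Next, let $X$ be the blow-up of $\pr{2\iota-1}\times\pr{2\iota-1}$ along an
invariant $\pr{2\iota-2}\times\pr{\iota-1}$. With the usual notation
$-K_X=\iota(2H_1+2H_2-E)$, and this is ample because $H_1+H_2-E$ is nef and
$-E$ is relatively ample. A line contracted by the blow-up has degree $\iota$.
Thus $\iota_X=\iota$, $\rho_X=3$ and $n+2=4\iota$. The $\iota+1$ rays defining
the center, and the $2\iota$ rays of the first factor, are two minimal sets of
rays which do not span a cone, and they intersect. So the polytope is not
combinatorially a product of simplices. Since every simple polytope with
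$\rho\leq2$ is such a product, $X$ is also indecomposable. It gives equality in
Theorem \ref{main} (ii).
\end{example}

Theorem \ref{main} will be deduced from the following statement.

\begin{thm}\label{poly}
Let $Q$ be an irreducible admissible polytope of dimension $n>0$, and set
$\rho:=\rho(Q)$. Then:
\begin{enumerate}[(i)]
\item if $Q$ is simple, then $\iota\rho\leq n+1$, with equality if and only if
$Q$ is a tree polytope;
\item if $Q$ is simple and is not combinatorially a product of simplices, then
$\iota(\rho+1)\leq n+2$;
\item $(\iota-\frac34)\rho\leq n$, unless $Q$ is the tree polytope with one
node.
\end{enumerate}
\end{thm}

We work at a vertex where the sum of the $h_x$ is minimal. This is the dual
form of the special facets of M.\ {\O}bro \cite{obro}, which simplify the
averaging argument of \cite{cas}. At such a vertex the generalized Mukai
inequality follows from the bound $h_x\geq\iota$ for the $\rho$ facets which
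miss the vertex, and we have to gain one more unit for each of them. For a
nearby facet, we take this unit from the distant facets, whose distance is
estimated by walking along edges. When this is impossible, $Q$ fibers over a
simplex and we use induction.

We need two elementary lemmas.

\begin{lemma}\label{edge}
Let $Q$ be admissible, $u$ a vertex, and $x\in V\smallsetminus V_u$. Then
$h_x(u)\geq\iota$. Moreover, let $m$ be an edge direction at $u$ with
$\langle x,m\rangle=-a<0$. Then:
\begin{enumerate}[a.]
\item $h_x(u)\geq a\iota$;
\item if $h_x(u)<2\iota$, then $a=1$ and the edge ends at $u+h_x(u)\,m$, where
$h_x$ vanishes.
\end{enumerate}
\end{lemma}
\begin{proof}
If the edge has length $\ell\geq\iota$, the value of $h_x$ at its end is
$h_x(u)-a\ell\geq0$. This gives (a). Since $h_x$ is not minimal at $u$, it
decreases along some edge at $u$, and the first assertion follows. In case (b)
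we have $a=1$ by (a), and the value at the end is less than $\iota$, so it is
zero by the first assertion.
\end{proof}

\begin{lemma}\label{factor}
Let $Q$ be admissible, and suppose that its factor $Q_a$ is a tree polytope.
Then every $x\in V_a$ has $w_x=1$ and restricts to a primitive normal of $Q_a$.
Moreover $M=(M\cap L_a)\oplus(M\cap\bigoplus_{b\neq a}L_b)$, so that $X_{Q_a}$
is a direct factor of $X_Q$.
\end{lemma}
\begin{proof}
If $x$ restricts to $c$ times a primitive normal, then $w_x/c=1$, so
$c=w_x=1$. By Lemma \ref{trees}, the restrictions of the elements of $V_a$
generate the dual lattice of $M\cap L_a$. For $m\in M$, the $L_a$-component of
$m$ has the same pairings with $V_a$ as $m$, so it lies in $M\cap L_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly} (i) and (ii)]
Set $\eps(Q):=n-\iota\rho$. Tree polytopes have $\eps=-1$. We prove by
induction on $n$ that any other simple irreducible admissible $Q$ has
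$\eps(Q)\geq0$, and that $\eps(Q)\geq\iota-2$ if $Q$ is not combinatorially a
product of simplices.

Choose a vertex $v$ at which $\sum_{x\in V}h_x$ is minimal. Write
$V_v=\{e_i\,|\,i\in I\}$ and $V\smallsetminus V_v=\{x_j\,|\,j\in J\}$, so that
$|I|=n$ and $|J|=\rho$. We abbreviate $h_{x_j},w_{x_j}$ to $h_j,w_j$. Let $m_i$
be the direction of the edge at $v$ which leaves the facet of $e_i$, and set
$$d_i:=\langle e_i,m_i\rangle\in\Z_{>0},\qquad
a_{ji}:=-\langle x_j,m_i\rangle\in\Z,\qquad b_j:=h_j(v)\geq\iota.$$
Writing points as $v+\sum t_im_i$, the polytope $Q$ is defined by $t_i\geq0$
and $\sum_ia_{ji}t_i\leq b_j$. The origin has coordinates
$\theta_i:=w_{e_i}/d_i\in(0,1/d_i]$, and
\begin{equation}\label{row}
b_j=w_j+\sum_{i\in I}a_{ji}\theta_i\qquad\text{for all }j\in J.
\end{equation}

Call $j\in J$ \emph{low} if $b_j<2\iota$, and \emph{high} otherwise. For $k$
low set $I_k:=\{i\in I\,|\,a_{ki}>0\}$, which is nonempty. If $i\in I_k$, then
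by Lemma \ref{edge} we have $a_{ki}=1$, and the edge with direction $m_i$ ends
on the facet of $x_k$. As $Q$ is simple, the sets $I_k$ are pairwise disjoint.

\medskip

\noindent\emph{First case: there is a low $k$ such that $a_{ji}=0$ for all
$i\in I_k$ and $j\neq k$.}

Set $I':=I\smallsetminus I_k$, and let $G$ be the face of $Q$ where $t_i=0$ for
all $i\in I_k$. Then $Q$ is defined by
$$(t_i)_{i\in I'}\in G,\qquad t_i\geq0\ \ (i\in I_k),\qquad
\sum_{i\in I_k}t_i\leq b_k+\sum_{i\in I'}|a_{ki}|\,t_i.$$
The last right-hand side is positive on $G$. So $Q$ is combinatorially the
product of $G$ and a simplex of dimension $|I_k|$, and the facets of $G$
correspond to the elements of
$$V':=V\smallsetminus\bigl(\{x_k\}\cup\{e_i\,|\,i\in I_k\}\bigr).$$
The elements of $V'$ vanish on $m_i$ for $i\in I_k$. Hence the translate
$Q':=G+\sum_{i\in I_k}\theta_im_i$ is defined in
$L':=\Span\{m_i\,|\,i\in I'\}$ by the inequalities $h_x\geq0$, $x\in V'$. With
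the lattice $M\cap L'$, it is simple and admissible, and $\rho(Q')=\rho-1$.

Let $Q_1,\dotsc,Q_r$ be the factors of $Q'$, with $r=0$ if $Q'$ is a point.
They give partitions $V'=\bigsqcup V_a$ and $I'=\bigsqcup I'_a$, with
$\Span V_a=\Span\{e_i\,|\,i\in I'_a\}$. We have
\begin{equation}\label{eps}
\eps(Q)=|I_k|-\iota+\sum_{a=1}^r\eps(Q_a).
\end{equation}
Set $\nu_a:=\sum_{i\in I'_a}|a_{ki}|\theta_i$. Since
$x_k=-\sum_i(a_{ki}/d_i)e_i$, the equality $\nu_a=0$ would make $V_a$ and
$V\smallsetminus V_a$ span complementary subspaces. Thus $\nu_a>0$. If $Q_a$ is
a tree polytope, Lemmas \ref{trees} and \ref{factor} give $d_i=\theta_i=1$ for
$i\in I'_a$, and then $\nu_a\geq1$. By \eqref{row},
\begin{equation}\label{base}
|I_k|\geq\sum_{i\in I_k}\theta_i=b_k-w_k+\sum_a\nu_a\geq\iota-1+\sum_a\nu_a.
\end{equation}

Let $s$ be the number of $Q_a$ which are tree polytopes. If $s<r$, then
$\sum\nu_a>s$, so the integer $|I_k|$ is at least $\iota+s$. By \eqref{eps},
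$\eps(Q)$ is at least the sum of the $\eps(Q_a)$ over the remaining factors.
Both assertions now follow by induction.

If $s=r$, then $Q$ is combinatorially a product of simplices, and \eqref{eps}
and \eqref{base} give $\eps(Q)\geq-1$. Suppose that equality holds. Then
$|I_k|=\iota-1+r$, $w_k=1$, and all the $\nu_a$ and $\theta_i$ equal $1$.
Therefore $w_x=1$ for all $x\in V$, and $d_i=1$ for all $i$, so that
$(e_i)_{i\in I}$ is a basis of $N$. The condition $\nu_a=1$ for all $a$ says
that
$$x_k+\sum_{i\in I_k}e_i=z_1+\cdots+z_r\qquad\text{with }z_a\in V_a.$$
Join the marked trees of the $Q_a$ by a new node, with block
$V\smallsetminus V'$ of cardinality $\iota+r$, and with $r$ arrows marked by
$z_1,\dotsc,z_r$. This gives a marked tree $T$ whose relations hold in $N$. The
resulting map $N_T\to N$ is a surjection of lattices of the same rank, so
$Q\cong Q_T$.

\medskip

\noindent\emph{Second case: for every low $k$ there is $i(k)\in I_k$ such that
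$a_{j,i(k)}\neq0$ for some $j\neq k$.}

We show that $\eps(Q)\geq\iota-2$, which gives both assertions. The indices
$i(k)$ are distinct. To lighten the notation we label $i(k)$ by $k$, and so
write $e_k$, $m_k$, $d_k$, $a_{jk}$. Then $a_{kk}=1$, and $a_{lk}\leq0$ for
distinct low indices $k,l$. Draw an arrow $k\to l$ if $a_{lk}<0$.

There is at least one high index. Otherwise an arrow would leave every low
index, and there would be an oriented cycle $C$. The nonzero vector
$\sum_{k\in C}m_k$ would pair nonnegatively with every element of $V$, which is
impossible since $Q$ is bounded.

Set $c_i:=\sum_ja_{ji}$. The derivative of $\sum_{x\in V}h_x$ along $m_i$ is
$d_i-c_i$, so the choice of $v$ gives $c_i\leq d_i$, and hence
$1-\theta_ic_i\geq0$. Summing \eqref{row} over $j$ and using $w_j\leq1$, we get
\begin{equation}\label{count}
\eps(Q)\geq\sum_{j\in J}(b_j-\iota-1)+\sum_{i\in I}(1-\theta_ic_i).
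\end{equation}
For $k$ low, the two terms of \eqref{count} with index $k$ add up to at least
$-\theta_kc_k$. This is nonnegative unless $k$ belongs to
$$K:=\{k\text{ low}\,|\,c_k\geq1\},$$
in which case it is at least $-c_k/d_k$. For $k\in K$ set
$$p_k:=\sum_{j\text{ high}}\max(a_{jk},0),\qquad
q_k:=\sum_{j\in J}\max(-a_{jk},0).$$
Then $c_k=1+p_k-q_k$, so $p_k\geq q_k$. By assumption $p_k$ and $q_k$ are not
both zero, hence $p_k\geq1$. Note that at most $q_k$ arrows leave $k$. Define
$\tau_k:=c_k/(d_kp_k)\leq1/p_k$. We have
\begin{equation}\label{tau}
\tau_k\leq\frac{1}{q_k+1}\ \text{ if }d_k\geq2,\qquad\quad
\tau_k=\frac1{q_k}\ \text{ and }\ q_k\geq1\ \text{ if }d_k=1.
\end{equation}
Indeed, the first inequality is clear if $p_k>q_k$. If $p_k=q_k$, then $c_k=1$
and $\tau_k=1/(d_kq_k)$. Finally, $d_k=1$ forces $c_k=1$, that is, $p_k=q_k$.

For $j$ high set
$$K_j:=\{k\in K\,|\,a_{jk}>0\},\qquad D_j:=\sum_{k\in K_j}\tau_ka_{jk}.$$
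The sum of the $D_j$ is $\sum_{k\in K}c_k/d_k$, so \eqref{count} gives
$$\eps(Q)\geq\sum_{j\text{ high}}(b_j-\iota-1-D_j).$$
It is therefore enough to prove that
\begin{equation}\label{goal}
b_j\geq2\iota-1+D_j\qquad\text{for every high }j.
\end{equation}

Fix a high $j$. If $K_j$ is empty, \eqref{goal} is clear, so assume that it is
not. For $A\subset K_j$ set $\alpha(A):=\sum_{k\in A}a_{jk}$, and say that $A$
is \emph{acyclic} if it contains no oriented cycle.

\begin{claim}
If $A$ is acyclic, then $b_j\geq\iota(\alpha(A)+1)$. If moreover there is
$k\in K_j\smallsetminus A$ with $d_k=1$ and with an arrow from $k$ to an
element of $A$, then $b_j\geq\iota(\alpha(A)+2)$.
\end{claim}

To prove the Claim, number $A=\{1,\dotsc,s\}$ so that $a_{ll'}=0$ for $l>l'$.
The matrix $(a_{ll'})_{l,l'\in A}$ is upper triangular, with $1$ on the
diagonal and nonpositive integers above it. So this matrix and its leading
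principal submatrices have inverses with nonnegative integer entries. It
follows that for each $l\in A$ there is a vector
$$m'_l\in m_l+\Z_{\geq0}m_1+\cdots+\Z_{\geq0}m_{l-1}$$
on which $x_1,\dotsc,x_{l-1}$ vanish. We have $\langle x_l,m'_l\rangle=-1$, so
$m'_l$ is primitive.

We show by induction on $l$ that $v_l:=v+b_1m'_1+\cdots+b_lm'_l$ is a vertex of
$Q$, and that $V_{v_l}$ is obtained from $V_v$ by replacing $e_1,\dotsc,e_l$
with $x_1,\dotsc,x_l$. The vector $m'_l$ pairs positively with $e_l$ and is
annihilated by the other elements of $V_{v_{l-1}}$, so it is an edge direction
at $v_{l-1}$. Since $x_l$ vanishes on $m_1,\dotsc,m_{l-1}$, we have
$h_l(v_{l-1})=b_l<2\iota$. By Lemma \ref{edge} this edge ends at $v_l$, on the
facet of $x_l$, as required.

In particular $x_j\notin V_{v_s}$, so $h_j(v_s)\geq\iota$. On the other hand
$\langle x_j,m'_l\rangle\leq-a_{jl}$ and $b_l\geq\iota$, so
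$$h_j(v_s)\leq b_j-\iota\,\alpha(A).$$
This proves the first part of the Claim. For the second, we find in the same
way a vector $m'=m_k+\sum_{l\in A}\gamma_lm_l$ on which $x_1,\dotsc,x_s$
vanish, with $\gamma_l\in\Z_{\geq0}$. The $\gamma_l$ are not all zero, because
of the arrow from $k$ to $A$. As $\langle e_k,m'\rangle=d_k=1$, the vector $m'$
is primitive, and it is an edge direction at $v_s$. Since
$\langle x_j,m'\rangle\leq-2$, Lemma \ref{edge} gives $h_j(v_s)\geq2\iota$.
The Claim is proved.

\smallskip

Let $t\geq1$ be the maximum of $\alpha(A)$ over the acyclic subsets of $K_j$.
We estimate $t$ by the random ordering argument used for the Caro--Wei bound
(see \cite{AS}). Order $K_j$ uniformly at random, and keep those $k$ which come
after every $l\in K_j$ with $k\to l$. The resulting set is acyclic, and it
contains $k$ with probability at least $1/(q_k+1)$. Hence
$$t\geq\sum_{k\in K_j}\frac{a_{jk}}{q_k+1}.$$
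Set $E:=\{k\in K_j\,|\,d_k=1\}$. For $q\geq1$ we have
$\frac1q\leq\frac2{q+1}$ and $\frac1q\leq\frac1{q+1}+\frac12$. So \eqref{tau}
gives
$$D_j\leq2t\qquad\text{and}\qquad D_j\leq t+\tfrac12\alpha(E).$$

Suppose that some acyclic $A$ with $\alpha(A)=t$ misses an element $k\in E$.
Then $A\cup\{k\}$ contains a cycle through $k$, and the second part of the
Claim gives
$$b_j\geq\iota(t+2)\geq2\iota+2t\geq2\iota+D_j.$$

Otherwise $E$ is contained in every acyclic $A$ with $\alpha(A)=t$. We check
that $D_j\leq2t-1$. If $t\geq2$, this follows from $D_j\leq\frac32t$. If $t=1$,
every one-element subset of $K_j$ attains the maximum. So either $E$ is empty
and $D_j\leq t=1$, or $K_j=\{k\}$ and $D_j=\tau_k\leq1$. Now the first part of
the Claim gives
$$b_j\geq\iota(t+1)\geq2\iota+2(t-1)\geq2\iota-1+D_j.$$
This proves \eqref{goal}.
\end{proof}

\begin{remark}\label{doubling}
Theorem \ref{poly} (i) implies $\rho_X\leq2n$ for every $\Q$-factorial toric
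Fano variety with $\iota_X\geq1$, in particular for the Gorenstein ones. Embed
the anticanonical polytope $Q$ in $\Q^V$ by the functions $h_x$, and $M$ in
$\Z^V$ by their linear parts. Consider
$$\widetilde Q:=\{(h',h'')\in\Q^V_{\geq0}\times\Q^V_{\geq0}\,|\,
\tfrac12(h'+h'')\in Q\},$$
with origin $(1,\dotsc,1)$ and lattice
$\{(m',m'')\in\Z^V\times\Z^V\,|\,m'+m''\in M\}$. Its vertices are obtained from
the vertices $u$ of $Q$ by placing each nonzero value $2h_x(u)$ in one of the
two copies of the coordinate $x$. So $\widetilde Q$ is simple, of dimension
$2n+\rho_X$, and $\rho(\widetilde Q)=\rho_X$.

An edge either moves a value $2h_x(u)$ from one copy to the other, or is a lift
of an edge of $2Q$, of the same length. As in Lemma \ref{edge}, the nonzero
values $h_x(u)$ are at least $1$. Thus $\widetilde Q$ is admissible for
$\iota=2$. No two of its normals add up to zero, while this happens for a sink
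of any marked tree of order $2$. Hence no factor of $\widetilde Q$ is a tree
polytope, and $2\rho_X\leq2n+\rho_X$.
\end{remark}

\smallskip

When $Q$ is not simple, we replace $V$ by a \emph{numerical basis}, a notion
due to Fujita \cite{fujita} and also used in \cite{HN}. Let $\Phi$ be the dual
of the space of functions on $N_\Q$ which are linear on each cone of the normal
fan, and let $\tilde x\in\Phi$ be the evaluation at $x\in V$. The $\tilde x$
span $\Phi$. A numerical basis is a subset $S\subset V$ such that
$(\tilde x)_{x\in S}$ is a basis of $\Phi$, so that $|S|=n+\rho(Q)$.

Restriction to linear functions gives a surjection $\Phi\to N_\Q$ sending
$\tilde x$ to $x$; we denote its kernel by $W$. For a vertex $u$, the subspace
$\Phi_u:=\Span\{\tilde x\,|\,x\in V_u\}$ maps isomorphically onto $N_\Q$. In
particular, a numerical basis $S$ spans $N_\Q$, and $S\cap V_u$ is linearly
independent. If $u$ and $u'$ are joined by an edge, then $V_u\cap V_{u'}$ spans
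a hyperplane of $N_\Q$, and hence
\begin{equation}\label{adjacent}
\dim(\Phi_u+\Phi_{u'})\leq n+1.
\end{equation}
As usual, a \emph{circuit} is a minimal linearly dependent set.

\begin{lemma}\label{basis}
If $Q$ is irreducible and $\rho(Q)\geq2$, there is a numerical basis
$S\subset N_\Q$ none of whose components is a circuit.
\end{lemma}
\begin{proof}
Call a component \emph{trivial} if it has one element. Consider the numerical
bases with the least number of nontrivial components, and suppose that one of
them, $S$, has a component $B$ which is a circuit. The linear relations among
the elements of $S$ form a space of dimension $\rho(Q)\geq2$, so $S$ has
another nontrivial component.

We have $N_\Q=\bigoplus\Span A$, where $A$ runs over the components of $S$.
Join $z\in V\smallsetminus S$ to $A$ if the projection of $z$ to $\Span A$ is
nonzero. In this case some element of $A$ occurs in the expansion of
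$\tilde z$, and exchanging it for $z$ gives another numerical basis. The graph
so defined is connected, because $Q$ is irreducible. Take a path
$$B,\ z_1,\ A_1,\ z_2,\ \dotsc,\ z_r,\ A_r$$
from $B$ to another nontrivial component, and choose $S$, $B$ and the path so
that $r$ is minimal. Then $A_1,\dotsc,A_{r-1}$ are trivial.

Suppose that $r\geq2$, and exchange the element of $A_1$ for $z_1$. The
nontrivial components do not change. The new projections of $z_2$ to $\Span B$
and $\Span A_2$ are the old projections of $z_2-cz_1$, for some $c\neq0$. Both
are nonzero, since by minimality $z_2$ was not joined to $B$ and $z_1$ was not
joined to $A_2$. The elements $z_3,\dotsc,z_r$ were not joined to $A_1$, so
their projections do not change. We obtain a shorter path, a contradiction.

Thus $r=1$. Exchange a suitable $b\in B$ for $z_1$. The set
$B\smallsetminus\{b\}$ is a basis of $\Span B$, so $S\smallsetminus\{b\}$ has
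one nontrivial component fewer than $S$. Adding $z_1$ creates no further one,
since $z_1$ falls in the component containing $A_1$. This contradicts the
choice of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly} (iii)]
Set $\delta:=n-(\iota-1)\rho$; we must show that $\delta\geq\rho/4$ unless $Q$
is the tree polytope with one node. Fix a numerical basis $S$, chosen as in
Lemma \ref{basis} if $\rho\geq2$. Let $v$ be a vertex at which
$\sum_{x\in S}h_x$ is minimal. Set $R:=S\smallsetminus V_v$ and $b_x:=h_x(v)$
for $x\in R$, and write
$$|S\cap V_v|=n-g,\qquad |R|=\rho+g.$$
Choose $J\subset R$ giving a basis of $\Phi/\Phi_v$, so that $|J|=\rho$. Write
$J=L\sqcup H$, where $L:=\{x\in J\,|\,b_x<2\iota\}$.

We say that an edge direction $m$ at $v$ \emph{belongs} to $x\in L$ if
$\langle x,m\rangle<0$. Then $\langle x,m\rangle=-1$, and $h_x$ vanishes at the
end of the edge. By \eqref{adjacent}, $m$ belongs to at most one $x\in L$.

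By Carath\'eodory's theorem, $-v=\sum_{m\in\Lambda}\lambda_mm$ with
$\lambda_m>0$, for some linearly independent set $\Lambda$ of edge directions
at $v$. For $e\in V_v$ we have
\begin{equation}\label{unit}
\sum_{m\in\Lambda}\lambda_m\langle e,m\rangle=w_e\leq1,
\end{equation}
and the $\langle e,m\rangle$ are nonnegative integers. Hence $\lambda_m\leq1$
for all $m$. For $x\in L$ let $\Lambda_x$ be the set of elements of $\Lambda$
which belong to $x$. Then
$$|\Lambda_x|\geq\sum_{m\in\Lambda_x}\lambda_m
=b_x-w_x+\sum_{m\in\Lambda\smallsetminus\Lambda_x}\lambda_m\langle x,m\rangle
\geq\iota-1.$$
Set $L_1:=\{x\in L\,|\,|\Lambda_x|\geq\iota\}$.

Let $x\in L\smallsetminus L_1$. Then $b_x=\iota$, $w_x=1$, $\lambda_m=1$ for
$m\in\Lambda_x$, and $x$ vanishes on $\Lambda\smallsetminus\Lambda_x$. For each
$m\in\Lambda_x$ choose $e_m\in V_v$ which does not vanish on $m$. By
\eqref{unit}, we have $\langle e_m,m\rangle=w_{e_m}=1$, and $e_m$ vanishes on
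$\Lambda\smallsetminus\{m\}$. Therefore
$$f_x:=x+\sum_{m\in\Lambda_x}e_m$$
vanishes on $\Lambda$, and is nonnegative on every edge direction which does
not belong to $x$. Let $L_2$ be the set of $x\in L\smallsetminus L_1$ for which
the $e_m$ can be chosen with $f_x\neq0$, and fix such choices. Set
$L_3:=L\smallsetminus(L_1\cup L_2)$. We give two lower bounds for $\delta$.

\medskip

\noindent\emph{First bound.} The vectors $f_x$, $x\in L_2$, span a space of
dimension at least $\frac12|L_2|$. (Compare the decomposition of nef-partitions
in \cite{BB}.) To see this, consider a linear relation among them, and write it
as an equality of two positive combinations with disjoint sets of indices. Let
$f$ be the common value. An edge direction belongs to at most one index, so $f$
is nonnegative on all edge directions at $v$. Also $f$ vanishes on $-v$, which
is in the interior of the cone that they generate. Hence $f=0$. Thus the
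positive and negative parts of a relation are again relations.

It follows that a relation with minimal support has coefficients of a single
sign. Two distinct minimal supports are disjoint: otherwise, eliminating a
common index would give a nonzero relation whose positive and negative parts
have smaller supports. Each minimal support has at least two elements, since
$f_x\neq0$. So the relations form a space of dimension at most $\frac12|L_2|$,
as asserted.

As the $f_x$ vanish on $\Lambda$, we obtain
$$n\geq|\Lambda|+\tfrac12|L_2|\geq(\iota-1)|L|+|L_1|+\tfrac12|L_2|,$$
that is,
\begin{equation}\label{first}
\delta\geq|L_1|+\tfrac12|L_2|-(\iota-1)|H|.
\end{equation}

\noindent\emph{Second bound.} For $m\in\Lambda$ set
$\sigma_m:=\sum_{x\in S}\langle x,m\rangle$. By the choice of $v$, this is a
nonnegative integer. We have
\begin{equation}\label{sumS}
n+\rho\geq\sum_{x\in S}w_x=\sum_{y\in R}b_y+\sum_{m\in\Lambda}\lambda_m\sigma_m.
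\end{equation}

Let $x\in L_3$. Since $f_x=0$ for every choice, $e_m$ is the only element of
$V_v$ which does not vanish on $m$, for each $m\in\Lambda_x$. The set
$B_x:=\{x\}\cup\{e_m\,|\,m\in\Lambda_x\}$ is a circuit with sum zero. At least
one of the following holds:
\begin{enumerate}[a.]
\item $B_x\not\subset S$;
\item $\sigma_m\geq1$ for some $m\in\Lambda_x$;
\item $\langle y,m\rangle<0$ for some $y\in R\smallsetminus\{x\}$ and
$m\in\Lambda_x$;
\item $B_x$ is a component of $S$.
\end{enumerate}
Indeed, if (a) fails, then
$\sigma_m=\sum_{y\in R\smallsetminus\{x\}}\langle y,m\rangle$ for
$m\in\Lambda_x$. If (b) and (c) fail too, every element of
$S\smallsetminus B_x$ vanishes on $\Lambda_x$, and this gives (d).

If (d) holds, then $\rho=1$ by the choice of $S$, and we are done unless
$n=\iota-1$. In that case $\Lambda_x$ and $\{e_m\}$ are dual bases of $M$ and
$N$. The polytope $Q$ contains $v$ and the points $v+\iota m$, and lies in the
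simplex defined by $h_z\geq0$ for $z\in B_x$, which has these vertices. So $Q$
is the tree polytope with one node. We may therefore assume that (d) never
holds.

Case (a) occurs for at most $g$ elements $x$, because the vectors
$e_m\notin S$, together with $S\cap V_v$, are linearly independent. Each $x$ in
case (b) contributes at least $1$ to the last sum in \eqref{sumS}. For each $x$
in case (c), fix a pair $(y,m_x)$ as in (c). For $y\in R$ let $A_y$ be the set
of those $x$ which are assigned to $y$, and $t_y:=|A_y|$. Then $t_y=0$ for
$y\in L$. We claim that
\begin{equation}\label{cube}
b_y\geq\iota\,t_y\ \text{ for all }y\in R,\qquad
b_y\geq\iota(t_y+1)\ \text{ for }y\in H.
\end{equation}

Let $G$ be the face of $Q$ on which $h_e=0$ for all $e\in V_v$ other than the
$e_{m_x}$, $x\in A_y$. It has dimension $t_y$, and its points have the form
$v+\sum_{x\in A_y}\xi_xm_x$. On $G$ we have $h_{e_{m_x}}=\xi_x$ and
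$h_x=\iota-\xi_x$. By Lemma \ref{edge}, $\xi_x\in\{0,\iota\}$ at every vertex
of $G$.

If $\xi_x$ changes along an edge $[u,u']$ of $G$, then
$B_x\subset V_u\cup V_{u'}$, so the vector $\gamma_x:=\sum_{z\in B_x}\tilde z$
lies in $W\cap(\Phi_u+\Phi_{u'})$. By \eqref{adjacent} this space has dimension
at most one. The $\gamma_x$ are linearly independent, as
$\gamma_x\equiv\tilde x$ modulo $\Phi_v$. Hence only one coordinate changes
along each edge of $G$, and $\Phi_{u'}\subset\Phi_u+\Q\gamma_x$. Since every
vertex of $G$ lies on at least $t_y$ edges of $G$, the face $G$ is the whole
cube $[0,\iota]^{A_y}$.

Let $u$ be the vertex of $G$ opposite to $v$. Then
$0\leq h_y(u)\leq b_y-\iota t_y$. Moreover
$\Phi_u\subset\Phi_v+\Span\{\tilde x\,|\,x\in A_y\}$. If $y\in H$, it follows
that $y\notin V_u$, and so $h_y(u)\geq\iota$. This proves \eqref{cube}.

For $y\in H$, \eqref{cube} and $b_y\geq2\iota$ give
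$b_y\geq2\iota-\frac12+\frac12t_y$. For each of the $g$ elements
$y\in R\smallsetminus J$, \eqref{cube} and $b_y\geq\iota$ give
$b_y\geq\frac12+\frac12t_y$. Substituting in \eqref{sumS}, we find that each
$x\in L_3$ contributes at least $\frac12$, so that
$$n+\rho\geq\iota|L|+(2\iota-\tfrac12)|H|+\tfrac12|L_3|.$$
In other words,
\begin{equation}\label{second}
\delta\geq(\iota-\tfrac12)|H|+\tfrac12|L_3|.
\end{equation}
Adding \eqref{first} and \eqref{second}, we conclude that
$$2\delta\geq|L_1|+\tfrac12\bigl(|L_2|+|L_3|+|H|\bigr)\geq\tfrac12\rho.
\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The anticanonical polytope $Q$ of $X$ is admissible. If it is irreducible, the
statement is Theorem \ref{poly}. Suppose that $Q$ has factors
$Q_1,\dotsc,Q_r$ with $r\geq2$. Since $X$ is indecomposable, Lemma \ref{factor}
shows that none of them is a tree polytope. Adding the inequalities of Theorem
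\ref{poly} (iii) for the $Q_a$ gives (iii).

If $X$ is $\Q$-factorial, the $Q_a$ are simple, so $\eps(Q_a)\geq0$ for all $a$
and $\rho_X\iota\leq n$. Under the assumption of (ii), some $Q_a$ is not
combinatorially a product of simplices, and then
$n-\rho_X\iota=\sum\eps(Q_a)\geq\iota-2$. Finally, $X_T$ gives equality in (i)
by Lemma \ref{trees}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{split}]
Write $X$ as a product of indecomposable toric varieties. Each of them is Fano,
of pseudo-index at least $\iota$, and the invariants $n$, $\rho$ and $\delta$
are additive.

In the $\Q$-factorial case, a factor $X_T$ has $\delta=\rho-1$, and by Theorem
\ref{main} (i) any other factor has $\delta\geq\rho$. Let $Y$ be the product of
the latter. Then $\rho_Y\iota\leq\dim Y$ and $\delta\geq\rho_X-t$. Moreover,
every factor other than $\pr{\iota-1}$ has $\delta\geq\rho/2$, which gives the
last assertion of (i). In general, Theorem \ref{main} (iii) says that every
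factor other than $\pr{\iota-1}$ has $\delta\geq\rho/4$, and (ii) follows.
\end{proof}

\end{document}
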